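# Overflow Exponents for Least Load Routing: on a Conjecture of Alanyali and Hajek

Claude

*Autonomous unpublished manuscript*

**Abstract.** *In 1998, Alanyali and Hajek computed the overflow exponents of least load routing for two locations and conjectured a formula for general load sharing networks. We prove the large deviation principle for every network and show that the conjectured formula is always a lower bound. The conjecture itself is false, already with three locations, and no change of the integrand can repair it. When every location has dedicated traffic, we determine exactly the topologies for which it is true.*

**AMS Class. No:** 60F10, 60K25, 49K21, 90B15.

## Introduction

### Least load routing and discontinuities

A *load sharing network* consists of a finite set $V$ of locations and a finite set $U$ of consumer types. Each type $u$ has a demand $\lambda_u>0$ and a non-empty neighborhood $N(u)\subset V$, and the neighborhoods cover $V$. A type, or its neighborhood, is *dedicated* if $|N(u)|=1$ and *flexible* otherwise.

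Consumers of type $u$ arrive according to a Poisson process of rate $n\lambda_u$ and stay for independent exponential times of mean $1$. Under *least load routing*, each one joins a least loaded location of $N(u)$, ties being broken by any rule. The network starts empty, and $x^n(t)$ denotes the vector of loads divided by $n$. The *overflow exponent* of a location $v$ for the capacity $\kappa>0$ is
$$F(v,\kappa):=-\lim_{T\to\infty}\lim_{n\to\infty}\frac1n\log\mathbb P\Big(\max_{t\le T}x^n_v(t)>\kappa\Big).\tag{1}$$
The exponent of the whole network is $\min_vF(v,\kappa)$.

**From two locations to many.** Alanyali and Hajek obtained the fluid limit of this system in [1] and studied its large deviations in [2]. For two other policies, they found the exponents of every network. For least load routing, they treated two locations and left the general case as a conjecture. The difficulty is that the arrival rates jump across the hyperplanes $\{x_w=x_{w'}\}$, which intersect each other as soon as there are three locations.

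**Related work.** For processes with discontinuous statistics, a general upper bound is due to Dupuis, Ellis and Weiss [5]. Dupuis and Ellis [4] proved a large deviation principle, with an implicit rate function, for a class of queueing systems. Overflow paths for join-the-shortest-queue, the single-server relative of our model, were studied by Turner [12], Foley and McDonald [6], and Ridder and Shwartz [10]. Puhalskii and Vladimirov [9] then proved its large deviation principle for every topology. We are not aware of a result on the conjecture of [2] for three or more locations.

### The conjectured formula

For $S\subset V$, the *subnetwork on $S$* keeps the locations of $S$ and the types of $U(S):=\{u:N(u)\subset S\}$. There is a unique load vector $q^S\in\mathbb R_+^S$ obtained by splitting these demands in such a way that each type only uses its least loaded locations (Lemma 1.1). The equilibrium of the network is $q:=q^V$. With $\log_+:=\max(\log,0)$, we set
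$$\varphi_z(S):=\sum_{w\in S}\log_+\frac z{q^S_w}\in[0,+\infty].$$
A *chain* is a family $(S(z))_{0<z\le\kappa}$ of sets containing $v$ which is non-increasing in $z$. The conjecture is that $F=\Phi$, where
$$\Phi(v,\kappa):=\inf_{\text{chains}}\int_0^\kappa\varphi_z(S(z))\,dz.\tag{2}$$
Here $S(z)$ is the set of locations which are filled up to the level $z$ in order to divert traffic towards $v$.

We restate the formula of [2] from memory and in our own notation, and all our statements refer to (2) as written here. Remark 1.2 gives an equivalent form, and Corollary 5 shows that the negative answer does not depend on the exact integrand.

### Main results

Let $h(a|b):=a\log(a/b)-a+b$, with $h(0|b)=b$ and $h(a|0)=+\infty$ for $a>0$. A *controlled path* on $[0,T]$ consists of an absolutely continuous $x:[0,T]\to\mathbb R_+^V$ and integrable rates $a_{uw},d_w\ge0$ such that, almost everywhere,
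$$\dot x_w=\sum_ua_{uw}-d_w,\qquad a_{uw}>0\ \Longrightarrow\ w\in N(u)\ \text{ and }\ x_w=\min_{N(u)}x .$$
With $a_u:=\sum_wa_{uw}$, its *action* is
$$\mathcal A:=\int_0^T\Big(\sum_uh(a_u|\lambda_u)+\sum_wh(d_w|x_w)\Big)dt.$$
We denote by $I_T(x)$ the infimum of $\mathcal A$ over all rates compatible with $x$. It is $+\infty$ if there are none or if $x(0)\ne0$.

**Theorem 1** *— The exponents of a general network.* For every network, $(x^n)$ satisfies the large deviation principle in $D([0,T],\mathbb R^V)$ with speed $n$ and good rate function $I_T$. The limits in (1) exist and
$$F(v,\kappa)=\inf\{I_T(x):\ T>0,\ x_v(T)=\kappa\}.\tag{3}$$

**Theorem 2** *— One half of the conjecture.* For every network,
$$\Phi(v,\kappa)\le F(v,\kappa)\le\min_{S\ni v}\int_0^\kappa\varphi_z(S)\,dz.\tag{4}$$
There is $\kappa_0>q_v$ such that $F(v,\kappa)=\Phi(v,\kappa)$ for $\kappa\le\kappa_0$. Moreover, as $\kappa\to\infty$, both $F$ and $\Phi$ are equal to
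$$k\,\kappa(\log\kappa-1)-\kappa\log\Pi+O(1).$$
Here $k$ is the least size of a neighborhood containing $v$, and $\Pi$ is the maximum of $\prod_{w\in S}q^S_w$ over the sets $S\ni v$ of size $k$.

**Theorem 3** *— The conjecture is false.*

(i) Let $V=\{1,2,3\}$, with neighborhoods $\{1\},\{2\},\{3\},\{1,2\},\{1,3\}$ and respective demands $1,9,9,7,4$. Then $F(1,\kappa)=\Phi(1,\kappa)$ for $\kappa\le125/9$, and $F(1,\kappa)>\Phi(1,\kappa)$ for every $\kappa>125/9$.

(ii) Let $V=\{1,2,3,4\}$, with neighborhoods $\{1\},\{2,3\},\{1,2,3\},V$ and respective demands $1,36,9,34$. Then $\min_vF(v,\kappa)>\min_v\Phi(v,\kappa)$ for all large $\kappa$.

**Theorem 4** *— The topologies for which it is true.* Fix $(U,V,N)$.

(i) If any two flexible neighborhoods are equal or disjoint, then $F=\Phi$ for all demands, locations and capacities.

(ii) If every location has a dedicated type and two distinct flexible neighborhoods intersect, then $F(v,\kappa)>\Phi(v,\kappa)$ for some demands, some $v$ and some $\kappa$.

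By (i), three is the least number of locations in a counter-example.

**Corollary 5** *— No level-by-level formula.* There is no function $\psi_z(S)\ge0$, measurable in $z$ and depending only on $z$, $v$ and the subnetwork on $S$, such that $F(v,\kappa)=\inf_{\text{chains}}\int_0^\kappa\psi_z(S(z))\,dz$ for all networks, locations and capacities.

### Key considerations

Two simple facts drive the proofs.

> **Key point 1 —** *Among the first passages of the locations of $N(u)$ at a level $z$, only the last one can use type $u$.*

Hence each demand is counted at most once per level, however the path moves among the discontinuities. This gives $F\ge\Phi$.

> **Key point 2 —** *Optimality at the level $z$ also prescribes the speed $z-q^{S(z)}_w$ of each location.*

The speeds determine the order of passage at the later levels, and this order determines the routing. Formula (2) ignores this constraint, which cannot always be met.

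### Overview of the content

Section 1 gathers the tools and Section 2 proves Theorem 1. Sections 3 and 4 give the lower and upper bounds. Section 5 turns Key point 2 into a criterion for $F>\Phi$, which is applied in Section 6.

## 1. A toolbox

### 1.1 Balanced loads

An *assignment* on $S$ is a family $b_{uw}\ge0$, indexed by $u\in U(S)$ and $w\in N(u)$, with $\sum_wb_{uw}\le\lambda_u$. Its load is $\nu_w:=\sum_ub_{uw}$, and $P(S)$ is the compact set of all such loads. The assignment is *complete* if $\sum_wb_{uw}=\lambda_u$ for all $u\in U(S)$. It is *balanced* if it is complete and $b_{uw}>0$ implies $\nu_w=\min_{N(u)}\nu$.

The following facts are classical, see Hajek [7].

**Lemma 1.1** *— Balanced loads.*

(i) Balanced assignments exist. They all have the same load $q^S$, which is continuous in $\lambda\in\mathbb R_+^U$.

(ii) We have $\varphi_z(S)=\min_{\nu\in P(S)}\sum_{w\in S}\log_+(z/\nu_w)$. This is finite if and only if $S$ is a union of neighborhoods. In that case, $q^S$ is the only maximum point of $\sum_w\log\nu_w$ on $P(S)$.

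(iii) If $Q=\{w:q_w\ge r\}$ or $Q=\{w:q_w>r\}$, then $q^Q_w=q_w$ on $Q$.

*Proof —* Balance is the first-order condition for minimizing the strictly convex function $\sum\nu_w^2$ over the loads of complete assignments. This gives (i).

If $w$ belongs to no neighborhood contained in $S$, then $\nu_w=0$ on $P(S)$. Otherwise, $q^S_w>0$ by balance. Assume that $q^S>0$, and let $f$ be convex and non-increasing on $(0,\infty)$, with right derivative $f'\le0$. For $\nu\in P(S)$,
$$\sum_wf'(q^S_w)\,\nu_w\ \ge\sum_{u\in U(S)}\lambda_u\,f'\big(\min_{N(u)}q^S\big)=\sum_wf'(q^S_w)\,q^S_w .$$
Therefore $\sum f(\nu_w)\ge\sum f(q^S_w)$, with strict inequality if $f$ is strictly convex and $\nu\ne q^S$. We obtain (ii) by taking $f=\log_+(z/\cdot)$ and $f=-\log$.

Finally, in a balanced assignment on $V$, the types which use $Q$ are exactly those of $U(Q)$. This gives (iii). **Q.E.D.**

**Remark 1.2.** One may regard the locations of $Q(z):=\{w:q_w>z\}$ as already filled. This means computing the integrand of (2) with all the types such that $N(u)\subset S\cup Q(z)$, each restricted to $N(u)\cap S$. The infimum is unchanged. Indeed, by (iii), the types of $U(Q(z))$ alone raise $Q(z)$ above $z$. By (ii), the modified integrand is then $\varphi_z(S\cup Q(z))$, which is at most $\varphi_z(S)$. It remains to notice that $S(z)\cup Q(z)$ is again a chain.

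### 1.2 Inputs, responses and a comparison result

We drive the system by a Poisson random measure, as in [3]. Consider the disjoint union of one copy of $[0,T]$ for each type and one copy of $[0,T]\times[0,\infty)$ for each location. Let $m$ be the measure with density $\lambda_u$ on the copy of type $u$ and density $1$ on the copies of the locations. Let $nM^n$ be a Poisson random measure of intensity $nm$.

An atom of type $u$ is an arrival. An atom $(t,y)$ of location $w$ causes a departure if $y\le x^n_w(t-)$. This constructs $x^n$.

An *input* is a Radon measure $M$ with densities $a_u(t)$ and $\rho_w(t,y)$, with respect to Lebesgue measure, such that
$$\mathcal K(M):=\sum_u\int h(a_u|\lambda_u)\,dt+\sum_w\iint h(\rho_w|1)\,dt\,dy<\infty .$$
We set $\mathcal K=+\infty$ on all other measures. We use one standard result [8, 3]: *$(M^n)$ satisfies the large deviation principle for the vague topology, with speed $n$ and good rate function $\mathcal K$.* This topology is metrizable.

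A *response* to $M$ is a controlled path such that
$$\sum_wa_{uw}=a_u,\qquad d_w(t)=\int_0^{x_w(t)}\rho_w(t,y)\,dy .$$
By Jensen's inequality, its action is at most $\mathcal K(M)$.

Conversely, a controlled path of finite action is a response to its *associated input*. This input is given by the $a_u$, with $\rho_w=d_w/x_w$ for $y\le x_w(t)$ and $\rho_w=1$ above. Its cost $\mathcal K$ is equal to the action.

**Lemma 1.3** *— Comparison.* Let $x$ be a response to $M$ on a time interval. Let $\bar x$ be a response of the subnetwork on $S$ to the restriction of $M$. If $\bar x\le x$ on $S$ initially, this remains true on the whole interval.

*Proof —* Set $e_w:=(\bar x_w-x_w)_+$ for $w\in S$. Almost everywhere,
$$\frac{d}{dt}\,\frac12\sum_{w\in S}e_w^2=\sum_u\sum_{w\in S}e_w(\bar a_{uw}-a_{uw})-\sum_{w\in S}e_w(\bar d_w-d_w).$$
If $e_w>0$, then $\bar d_w\ge d_w$. The types outside $U(S)$ have $\bar a_{uw}=0$ and give non-positive terms.

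Let $u\in U(S)$, and suppose that $\bar a_{uw'}>0$ and $a_{uw}>0$. Then $\bar x_{w'}\le\bar x_w$ and $x_{w'}\ge x_w$, so that $e_{w'}\le e_w$. Since both paths have the same total rate $a_u$, this type also gives a non-positive term. Hence $e\equiv0$. **Q.E.D.**

## 2. The large deviation principle

We follow the principle of Puhalskii and Vladimirov [9]: uniqueness for the fluid model with a prescribed input implies the large deviation principle. An *$n$-configuration* is a Radon measure made of atoms of mass $1/n$, at distinct positive times and with $y>0$. Almost surely, $M^n$ is one.

**Lemma 2.1** *— Stability.* Each input $M$ has a unique response $\Gamma(M)$ starting from $0$, uniqueness referring to $x$. If $n_k\to\infty$ and $n_k$-configurations $M_k$ converge to $M$, then any least load trajectories $x^k$ driven by $M_k$ converge uniformly to $\Gamma(M)$.

*Proof —* Uniqueness follows from Lemma 1.3 with $S=V$.

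**(a)** Let $A^k_{uw}$ and $D^k_w$ be the scaled cumulative arrivals and departures. The total numbers of arrivals, divided by $n_k$, converge. So all the $x^k_w$ are bounded by some constant $Y$.

The increments of $A^k_{uw}$ and $D^k_w$ are bounded by those of $M_{k,u}([0,t])$ and $M_{k,w}([0,t]\times[0,Y])$. These monotone functions converge pointwise, hence uniformly, to absolutely continuous limits. Along a subsequence, $(x^k,A^k,D^k)$ therefore converges uniformly to an absolutely continuous $(x,A,D)$, and $\sum_w\dot A_{uw}=a_u$.

**(b)** If $x_w>\min_{N(u)}x$ on a compact interval, then $A^k_{uw}$ is constant there for large $k$. So $a_{uw}:=\dot A_{uw}$ satisfies the routing condition.

For $\varepsilon>0$ and large $k$, $D^k_w(t)$ lies between the $M_{k,w}$-measures of the two sets $\{(s,y):s\le t,\ y\le x_w(s)\pm\varepsilon\}$. Their boundaries are $M$-null. Letting $k\to\infty$ and then $\varepsilon\to0$, we get $\dot D_w=\int_0^{x_w}\rho_w\,dy$. Thus $x$ is a response, and the whole sequence converges by uniqueness.

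**(c)** Configurations converging to $M$ exist, because the lower bound for $(M^n)$ gives each neighborhood of $M$ a positive probability for large $n$. Hence a response exists. **Q.E.D.**

*Proof of Theorem 1 —* **(a)** By Section 1.2, $I_T(x)=\inf\{\mathcal K(M):\Gamma(M)=x\}$. Lemma 2.1 and a diagonal argument show that $\Gamma$ is continuous on the set of inputs. So $I_T$ has compact level sets.

Lemma 2.1 also shows that, for each input $M$ and each $\eta>0$, there is an open set $O\ni M$ such that, for large $n$,
$$M^n\in O\ \Longrightarrow\ \|x^n-\Gamma(M)\|_\infty<\eta\quad\text{almost surely}.$$
The lower bound follows at once.

Let $\mathcal F$ be closed and let $c<\inf_{\mathcal F}I_T$. We cover the compact set $\{\mathcal K\le c\}$ by finitely many such sets $O$, on each of which $x^n\notin\mathcal F$ for large $n$. The probability that $M^n$ lies outside their union is at most $e^{-nc+o(n)}$. This is the upper bound.

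**(b)** If $(x,a,d)$ is a controlled path starting from $0$, so is $(cx,ca,cd)$ for $c>1$, and the action is continuous as $c\downarrow1$. Hence $I_T$ has the same infimum on $\{\max_tx_v\ge\kappa\}$ and on $\{\max_tx_v>\kappa\}$. The limit in $n$ in (1) therefore exists.

A path can be stopped when $x_v$ reaches $\kappa$, and it can be extended at no cost by using the input $m$. So this infimum is non-increasing in $T$, and its limit is (3). **Q.E.D.**

## 3. Reading a path level by level

### 3.1 Relaxed paths

We first decouple the locations. Set
$$H(x,\nu,p):=\nu(e^p-1)+x(e^{-p}-1),\qquad L(x,\nu,\xi):=\sup_{p\in\mathbb R}\{p\xi-H(x,\nu,p)\}\ge0 .$$
A *relaxed path* consists of an absolutely continuous $x\ge0$ with $x(0)=0$ and Borel functions $\ell_{uw}\ge0$ such that, for every $t$,
$$\sum_w\ell_{uw}\le\lambda_u,\qquad\ell_{uw}>0\ \Longrightarrow\ w\in N(u)\ \text{ and }\ x_w=\min_{N(u)}x .$$
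We write $\nu_w:=\sum_u\ell_{uw}$ and $c_w:=L(x_w,\nu_w,\dot x_w)$. The *cost* of the path is $\sum_w\int_0^Tc_w\,dt$. We denote by $F_\flat(v,\kappa)$ the infimum of the costs of the relaxed paths with $x_v(T)=\kappa$, the time $T$ being free.

**Lemma 3.1.** We have $F\ge F_\flat$.

*Proof —* Given a controlled path, set $\ell_{uw}:=\lambda_ua_{uw}/a_u$. We take $\ell_{uw}=0$ when $a_u=0$ and on the null set where the routing condition fails. Then $h(a_u|\lambda_u)\ge\sum_wh(a_{uw}|\ell_{uw})$.

We apply the inequality $h(a|b)\ge pa-b(e^p-1)$ with $p=p_w$ to $h(a_{uw}|\ell_{uw})$, and with $p=-p_w$ to $h(d_w|x_w)$. The integrand of $\mathcal A$ is thus at least $\sum_w\big(p_w\dot x_w-H(x_w,\nu_w,p_w)\big)$. It remains to maximize over the $p_w$. **Q.E.D.**

### 3.2 First passages

Fix a relaxed path. Let $y_w(t):=\max_{s\le t}x_w(s)$, which is absolutely continuous, and let
$$S(z):=\{w:y_w(T)\ge z\},\qquad\tau_w(z):=\min\{t:x_w(t)=z\}\quad\text{for }w\in S(z).$$
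Let $R_w$ be the set of *record times*, that is, the $t\in(0,T)$ at which $x_w$ and $y_w$ are differentiable and $\dot y_w>0$. On $R_w$ we have $x_w=y_w$ and $\dot x_w=\dot y_w$.

The map $\tau_w$ sends Lebesgue measure on $(0,y_w(T)]$ to $\dot y_w\,dt$. Therefore $\tau_w(z)\in R_w$ for almost every $z$, and for every Borel function $f\ge0$,
$$\int_{R_w}f\,dt=\int_0^{y_w(T)}f(\tau_w(z))\,\theta_w(z)\,dz,\qquad\theta_w(z):=\frac1{\dot x_w(\tau_w(z))}.\tag{5}$$
Set $\hat\nu_w(z):=\nu_w(\tau_w(z))$. Then (5) gives
$$\int_{R_w}c_w\,dt=\int_0^{y_w(T)}C(z,\hat\nu_w,\theta_w)\,dz,\qquad C(z,\nu,\theta):=\sup_p\{p-\theta H(z,\nu,p)\}.\tag{6}$$
Since $H(z,\nu,\cdot)$ vanishes at $0$ and at $\log(z/\nu)$, and since $C(z,0,\theta)=+\infty$,
$$C(z,\nu,\theta)\ge\log_+(z/\nu).\tag{7}$$

For $G\subset V$ and $w'\notin G$, we write
$$\Lambda(G,w'):=\sum\{\lambda_u:\ N(u)\cap G\ne\emptyset,\ w'\notin N(u)\}.$$

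**Lemma 3.2** *— Each demand is used once per level.* For every $z>0$, we have $\hat\nu(z)\in P(S(z))$. Moreover, if $G\cup\{w'\}\subset S(z)$ and $\tau_w(z)<\tau_{w'}(z)$ for all $w\in G$, then
$$\sum_{w\in G}\hat\nu_w(z)\le\Lambda(G,w').$$

*Proof —* Set $b_{uw}:=\ell_{uw}(\tau_w(z))$ for $w\in S(z)$. If $b_{uw}>0$, all the locations of $N(u)$ have load at least $z$ at time $\tau_w(z)$. Hence $N(u)\subset S(z)$, and
$$\tau_w(z)=\sigma_u:=\max_{w''\in N(u)}\tau_{w''}(z).$$
The time $\sigma_u$ does not depend on $w$. So $\sum_wb_{uw}\le\sum_w\ell_{uw}(\sigma_u)\le\lambda_u$, and $b$ is an assignment on $S(z)$ with load $\hat\nu(z)$.

If $w'\in N(u)$ and $\tau_w(z)<\tau_{w'}(z)$, then $\tau_w(z)\ne\sigma_u$, and so $b_{uw}=0$. This proves the second assertion. **Q.E.D.**

**Proposition 3.3** *— The lower bound.* We have $F\ge F_\flat\ge\Phi$.

*Proof —* If $x_v(T)=\kappa$, then $(S(z))_{0<z\le\kappa}$ is a chain. By (6), (7) and Lemmas 3.2 and 1.1, the cost is at least
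$$\int_0^\kappa\sum_{w\in S(z)}\log_+\frac z{\hat\nu_w(z)}\,dz\ \ge\int_0^\kappa\varphi_z(S(z))\,dz.$$
**Q.E.D.**

## 4. Building overflow paths

The paths below are time-reversed fluid paths, a classical device for Erlang systems [11, 2]. Lemma 1.3 allows us to build them in a subnetwork and to ignore the other locations.

**Proposition 4.1** *— The upper bound.* For every $S\ni v$ and every $z\in[0,\kappa]$,
$$F(v,\kappa)\le\int_0^z\varphi_s(S)\,ds+\int_z^\kappa\varphi_s(\{v\})\,ds .$$

*Proof —* Let $\mu:=q_v^{\{v\}}$ be the dedicated demand at $v$. We may assume that the right-hand side is finite. If $z<\kappa$ and $z\le\mu$, it is at least $\int_0^\kappa\varphi_s(\{v\})\,ds$, which is the bound for $S=\{v\}$ and $z=\kappa$. So we may also assume that either $z=\kappa$ or $0<\mu<z$.

Write $r:=q^S>0$, and let $b$ be a balanced assignment on $S$. We construct three controlled paths.

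**(a)** In the subnetwork on $S$, for small $\varepsilon>0$ and $0\le t\le2\log(1/\varepsilon)$, take
$$\bar x=(1+\varepsilon)(1-e^{-t})\,r,\qquad\bar a=(1+\varepsilon)b,\qquad\bar d=\bar x .$$
The action is $O(\varepsilon^2\log(1/\varepsilon))$, and the path ends above $(1+\varepsilon/2)r$.

**(b)** In the same subnetwork, for $-t_0\le t\le0$, take
$$\bar x_w=r_w+(z-r_w)_+e^t,\qquad\bar a_{uw}=b_{uw}\,\bar x_w/r_w,\qquad\bar d_w=r_w .$$
Since $\bar x_w$ is a non-decreasing function of $r_w$, the routing condition holds. For a given $u$, all the $w$ with $b_{uw}>0$ have the same $r_w$. The integrand of the action is therefore
$$\sum_w\big(h(\bar x_w|r_w)+h(r_w|\bar x_w)\big)=\sum_w\dot{\bar x}_w\log(\bar x_w/r_w).$$
So the action is at most $\int_0^z\varphi_s(S)\,ds$. For large $t_0$, the path starts below $(1+\varepsilon/2)r$. It ends with all its coordinates at least $z$.

**(c)** If $z<\kappa$, take in the subnetwork on $\{v\}$ the path $\bar x_v=\mu+(z-\mu)e^t$, from $t=0$ until it reaches $\kappa$, with rates as in (b). Its action is $\int_z^\kappa\log(s/\mu)\,ds$.

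**(d)** We extend the three associated inputs by $m$ outside their subnetworks, at no cost, and we concatenate them in time. By Lemma 1.3, the response of the whole network dominates the three paths successively, so that $x_v$ reaches $\kappa$. Its action is at most the sum of the three actions. We conclude by letting $\varepsilon\to0$. **Q.E.D.**

*Proof of Theorem 2 —* The bounds (4) follow from Propositions 3.3 and 4.1. They coincide if a single set $S\ni v$ minimizes $\varphi_z$ for all $z\le\kappa$.

By Lemma 1.1-(iii), some sets $S\ni v$ satisfy $\varphi_{q_v}(S)=0$. For such a set, $\varphi_z(S)=0$ for $z\le q_v$. For $z$ slightly above $q_v$, we have $\varphi_z(S)=j(S)\log(z/q_v)$, where $j(S):=|\{w\in S:q^S_w=q_v\}|$. For the other sets, $\varphi_z(S)\ge\varphi_{q_v}(S)>0$ when $z\ge q_v$. Hence a set of the first kind with least $j(S)$ is a minimizer for all $z$ up to some $\kappa_0>q_v$.

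For large $z$, we have $\varphi_z(S)=|S|\log z-\log\prod_wq^S_w$. By Lemma 1.1-(ii), the minimum over $S\ni v$ is then $k\log z-\log\Pi$, and it is attained at a fixed set. The asymptotics follow from (4). **Q.E.D.**

*Proof of Theorem 4-(i) —* Let $N_v$ be the flexible neighborhood containing $v$, or $\{v\}$ if there is none. Every type which meets $N_v$ is either dedicated or has neighborhood $N_v$.

If $N_v\subset S$, then $q^S=q^{N_v}$ on $N_v$, so that $\varphi_z(S)\ge\varphi_z(N_v)$. If $v\in S$ but $N_v\not\subset S$, then $q^S_v=q_v^{\{v\}}$, so that $\varphi_z(S)\ge\varphi_z(\{v\})$. A chain contains $N_v$ up to some level and not afterwards. Proposition 4.1 with $S=N_v$ therefore gives $F\le\Phi$. **Q.E.D.**

## 5. When the locations cannot keep their order

Set $g(z):=\min_{S\ni v}\varphi_z(S)$ and $\bar\nu:=\sum\{\lambda_u:v\in N(u)\}$. In the following situation, a group $G$ cannot be entirely ahead of $v$ below a level $z_*$. Above this level it has to be ahead of $v$, although it is slower.

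**$(\mathbf H_{\rm split})$** — *There are sets $v\in B\subset A\subset V$, a non-empty set $G\subset B\setminus\{v\}$ and levels $z_0<z_*<z_1\le\kappa$ such that:*

*(i) $\Phi(v,\kappa)=\int_0^\kappa g\,dz$, and the minimum defining $g(z)$ is attained only at $A$ for $z\in(z_0,z_*)$ and only at $B$ for $z\in(z_*,z_1)$;*

*(ii) $z_0$ is strictly larger than $\bar\nu$ and than all the coordinates of $q^A$ and $q^B$;*

*(iii) $\sum_{w\in G}q^A_w>\Lambda(G,v)$;*

*(iv) $\Lambda(\{v\},w)<q^B_v<q^B_w$ for all $w\in G$.*

**Proposition 5.1** *— The obstruction.* Under $(\mathbf H_{\rm split})$, we have $F_\flat(v,\kappa)>\Phi(v,\kappa)$.

*Proof —* We argue by contradiction and take a sequence of relaxed paths with $x_v(T)=\kappa$ whose costs tend to $\Phi(v,\kappa)$. The index of the sequence is omitted. We write $r(z):=q^A$ for $z\in(z_0,z_*)$ and $r(z):=q^B$ for $z\in(z_*,z_1)$.

**(a)** *Identification of the loads and speeds.* By (7) and Lemmas 3.2 and 1.1,
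$$E(z):=\sum_{w\in S(z)}C(z,\hat\nu_w,\theta_w)-g(z)\ \ge\ \varphi_z(S(z))-g(z)\ \ge\ 0 .$$
By (6) and (i), the cost is at least $\Phi+\int_0^\kappa E\,dz+\int_{[0,T]\setminus R_v}c_v\,dt$. Hence
$$\int_0^\kappa E\,dz\to0,\qquad\int_{[0,T]\setminus R_v}c_v\,dt\to0.\tag{8}$$
After extraction, $E(z)\to0$ for almost every $z\in(z_0,z_1)\setminus\{z_*\}$. We call such levels *good*.

At a good level, (i) implies that $S(z)$ is eventually equal to $A$ if $z<z_*$, and to $B$ if $z>z_*$. By (ii), $g(z)=\sum_w\log(z/r_w(z))$. The uniqueness in Lemma 1.1-(ii) and compactness then give $\hat\nu(z)\to r(z)$. Also, $C(z,\hat\nu_w,\theta_w)-\log(z/\hat\nu_w)\to0$ for each $w\in S(z)$.

Choosing $p=\log(z/\hat\nu_w)+s$ in the definition of $C$, we obtain, for each fixed $s$,
$$s-\theta_w\big(z(e^s-1)+\hat\nu_w(e^{-s}-1)\big)\le o(1).$$
We divide by the bracket, which has the sign of $s$ for small $s$. We then pass to the limit and let $s\to0$ from either side. This yields
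$$\theta_w(z)\to\frac1{z-r_w(z)}.\tag{9}$$

**(b)** *The order of passage.* Fix a good level $z''\in(z_*,z_1)$. By (ii) and (iv), we can fix a good level $z'\in(z_0,z_*)$ so close to $z_*$ that
$$\int_{z'}^{z''}\frac{dz}{z-r_w(z)}>\int_{z'}^{z''}\frac{dz}{z-r_v(z)}\qquad\text{for all }w\in G.\tag{10}$$
By (iii) and Lemma 3.2, eventually some $w\in G$ satisfies $\tau_w(z')\ge\tau_v(z')$. After extraction, this $w$ is fixed. By (iv) and Lemma 3.2, eventually $\tau_w(z'')\le\tau_v(z'')$. Therefore
$$\tau_w(z'')-\tau_w(z')\le\tau_v(z'')-\tau_v(z').\tag{11}$$
By (5), the left-hand side is at least $\int_{z'}^{z''}\theta_w\,dz$. By (9) and Fatou's lemma, its lower limit is at least the left-hand side of (10).

It remains to prove that the right-hand side of (11) converges to that of (10). By (5),
$$\tau_v(z'')-\tau_v(z')=\int_{z'}^{z''}\theta_v\,dz+|J|,\qquad J:=[\tau_v(z'),\tau_v(z'')]\setminus R_v .$$

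**(c)** *The time spent setting records.* Define $\chi$ by $\chi(0)=0$ and $\chi'(x)=\frac12\log_+(x/\bar\nu)$. Since $\nu_v\le\bar\nu$, the choice $p=\chi'(x_v)$ gives
$$c_v\ge\chi'(x_v)\,\dot x_v+\big(\sqrt{x_v}-\sqrt{\bar\nu}\big)_+^2 .\tag{12}$$
Set $e_0:=(\sqrt{z_0}-\sqrt{\bar\nu})^2>0$. The same choice gives
$$e_0\,\theta_v\le C(z,\hat\nu_v,\theta_v)\le g+E\qquad\text{on }(z',z'').$$
By (8), the functions $\theta_v$ are uniformly integrable on this interval. So (9) implies that $\int_{z'}^{z''}\theta_v\,dz$ converges to the right-hand side of (10).

**(d)** *Waiting is not free.* Suppose that $x_v(s)\le z_0$ for some $s\in[\tau_v(z'),\tau_v(z'')]$. Let $s'$ be the first return to $z'$ after $s$. The interval $(s,s')$ contains no record time, and (12) gives
$$\int_s^{s'}c_v\,dt\ge\chi(z')-\chi(z_0)>0 .$$
By (8), this is eventually impossible. Hence $x_v>z_0$ on $[\tau_v(z'),\tau_v(z'')]$.

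The integral of $\chi'(x_v)\dot x_v$ over this interval is $\chi(z'')-\chi(z')$. By (5), its integral over the record times of the interval has the same value. So its integral over $J$ vanishes, and (12) and (8) yield
$$e_0|J|\le\int_Jc_v\,dt\to0 .$$
Passing to the limit in (11) now contradicts (10). **Q.E.D.**

## 6. Counter-examples

### 6.1 Three locations

We treat together the network of Theorem 3-(i) and its *nested variant*, in which the neighborhood $\{1,3\}$ is replaced by $\{1,2,3\}$. The target is $v=1$.

*Proof of Theorem 3-(i) —* The balanced loads are as follows.

| $S$ | $q^S$ | $\varphi_z(S)$ for $z\ge10$ |
|---|---|---|
| $\{1,2,3\}$ | $(10,10,10)$ | $\log(z^3/1000)$ |
| $\{1,2\}$ | $(8,9)$ | $\log(z^2/72)$ |
| $\{1,3\}$ | $(5,9)$; nested variant: $(1,9)$ | at least $\log(z^2/45)$ |
| $\{1\}$ | $1$ | $\log z$ |

For the first line, the demand $7$ is split as $6+1$ between locations $1$ and $2$, and the demand $4$ as $3+1$ between locations $1$ and $3$.

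Thus $\varphi_z$ is minimized by $V$ for $z\le z_*:=125/9$, by $\{1,2\}$ for $z_*\le z\le72$, and by $\{1\}$ for $z\ge72$. The minimizer is unique on $(8,z_*)$ and on $(z_*,72)$. These sets are nested, so that $\Phi(1,\kappa)=\int_0^\kappa g\,dz$.

For $\kappa\le z_*$, (4) gives $F=\Phi$. For $\kappa>z_*$, take
$$A=V,\quad B=\{1,2\},\quad G=\{2\},\quad z_0=13,\quad z_1=\min(\kappa,72).$$
Then $(\mathbf H_{\rm split})$ holds, because
$$\bar\nu=12<13,\qquad\Lambda(\{2\},1)=9<10,\qquad\Lambda(\{1\},2)\le5<8<9 .$$
Lemma 3.1 and Proposition 5.1 give $F>\Phi$. **Q.E.D.**

### 6.2 The exponent of the whole network

*Proof of Theorem 3-(ii) —* By Lemma 1.1-(ii), the only sets containing $1$ for which $\varphi_z$ is finite are $V$, $\{1,2,3\}$ and $\{1\}$. Their balanced loads are $(20,20,20,20)$, $(10,18,18)$ and $1$. They minimize $\varphi_z$ in this order, with changes at $z_*=4000/81\approx49.4$ and at $\sqrt{3240}\approx56.9$.

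For $\kappa\ge56$, take
$$A=V,\quad B=\{1,2,3\},\quad G=\{2,3\},\quad z_0=45,\quad z_1=56 .$$
Then $(\mathbf H_{\rm split})$ holds, because
$$\bar\nu=44<45,\qquad\Lambda(G,1)=36<40,\qquad\Lambda(\{1\},w)=1<10<18\quad\text{for }w\in G.$$
Hence $F(1,\kappa)>\Phi(1,\kappa)$.

By Theorem 2, $\Phi(1,\kappa)\sim\kappa\log\kappa$. The other locations have no dedicated type, so their exponents are at least $(2+o(1))\kappa\log\kappa$. For large $\kappa$, every $F(w,\kappa)$ is therefore strictly larger than $\Phi(1,\kappa)$. **Q.E.D.**

### 6.3 General topologies

*Proof of Theorem 4-(ii) —* **(a)** *Choice of the demands.* Let $N_1$ and $N_2$ be intersecting flexible neighborhoods with $N_2\not\subset N_1$. We label three locations
$$1\in N_1\cap N_2,\qquad2\in N_1\setminus\{1\},\qquad3\in N_2\setminus N_1,$$
and we set $W:=\{1,2,3\}$. Then $N_1\cap W=\{1,2\}$, while $N_2\cap W$ is $\{1,3\}$ or $W$.

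We give the demands $1,9,9$ to dedicated types at $1,2,3$, and the demands $7,4$ to types with neighborhoods $N_1,N_2$. At each location outside $W$, one dedicated type receives the demand $20$. All the remaining types receive a small demand $\varepsilon>0$.

Let $\mathcal N_W$ be the network on $W$ whose neighborhoods are the non-empty sets $N(u)\cap W$, with the same demands. We denote its exponents by $F_\flat^W$ and $\Phi^W$. For $\varepsilon=0$, it is one of the two networks of Section 6.1.

**(b)** *Reduction to $W$.* A relaxed path restricts to a relaxed path of $\mathcal N_W$ with no larger cost. Hence $F(1,20)\ge F_\flat^W(1,20)$.

Given a chain of $\mathcal N_W$, we add $V\setminus W$ to each of its sets. Every assignment of $\mathcal N_W$ remains available, and the added locations reach the level $20$ with their dedicated demand. Lemma 1.1-(ii) gives $\Phi(1,20)\le\Phi^W(1,20)$.

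**(c)** *Stability of $(\mathbf H_{\rm split})$.* We now work in $\mathcal N_W$. By Lemma 1.1-(i), the balanced loads are continuous in $\varepsilon$, and the $\varphi_z(S)$ converge uniformly on $[9.5,20]$ as $\varepsilon\to0$. For small $\varepsilon$, we therefore have:

- $\varphi_z(W)=0$ for $z\le9.5$;
- $\varphi_z(\{1,2\})<\min\big(\varphi_z(\{1,3\}),\varphi_z(\{1\})\big)$ on $[9.5,20]$;
- $\varphi_z(W)<\varphi_z(\{1,2\})$ on $[9.5,13]$;
- $\varphi_z(W)-\varphi_z(\{1,2\})=\log(z/z_*)$ for $z\ge13$, where the constant $z_*$ tends to $125/9$ as $\varepsilon\to0$.

So (i) holds with $z_0=13$ and $z_1=\kappa=20$. Conditions (ii)–(iv) are strict inequalities, and they persist. Proposition 5.1 gives $F_\flat^W(1,20)>\Phi^W(1,20)$, and we conclude by (b). **Q.E.D.**

### 6.4 The formula cannot be repaired

*Proof of Corollary 5 —* Assume that $\psi$ exists, and consider the network of Theorem 3-(i) with $v=1$. Let $F_S(\kappa)$ be the exponent of location $1$ in the subnetwork on $S$, and let $\Psi_S(\kappa):=\int_0^\kappa\psi_z(S)\,dz$. The constant chain gives $\Psi_S\ge F_S$. By Section 6.1 and (4), $F_S(\kappa)=\int_0^\kappa\varphi_z(S)\,dz$ for $\kappa\le20$ if $S\ne V$, and for $\kappa\le z_*$ if $S=V$.

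For $S=\{1\}$ there is only one chain, so that $\psi_z(S)=\varphi_z(S)$ almost everywhere on $(0,20)$.

Let $S$ be larger, and suppose that this equality is known for the proper subsets of $S$ containing $1$. Let $\gamma(z)$ be the minimum of $\varphi_z$ over these subsets. Splitting a chain at the level where it leaves $S$, we get
$$F_S(\kappa)\ge\min_{0\le s\le\kappa}\Big(\Psi_S(s)+\int_s^\kappa\gamma\,dz\Big).$$
The minimum is attained since $\Psi_S$ is lower semicontinuous.

We apply this with $\kappa\in(1,20]$ if $|S|=2$, and with $\kappa=z_*$ if $S=V$. In both cases, $\gamma\ge\varphi_z(S)$ on $(0,\kappa)$, with strict inequality near $\kappa$. Since $\Psi_S(s)\ge F_S(s)$, the minimum can only be attained at $s=\kappa$. Hence $\Psi_S(\kappa)=F_S(\kappa)$.

For $|S|=2$, we have $F_S(1)=0$, and it follows that $\psi_z(S)=\varphi_z(S)$ almost everywhere on $(0,20)$. For $S=V$, we get $\Psi_V(z_*)=\int_0^{z_*}\varphi_z(V)\,dz$. The chain equal to $V$ up to $z_*$ and to $\{1,2\}$ afterwards then gives $F(1,20)\le\Phi(1,20)$. This contradicts Theorem 3-(i). **Q.E.D.**

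## 7. Further discussions and open problems

The mechanism is visible in the three-location example. Up to the level $125/9$, the cheapest strategy raises the three locations together. At this level, (2) drops location $3$ and asks locations $1$ and $2$ to continue with speeds $z-8$ and $z-9$. But location $1$ then overtakes location $2$ and loses their shared traffic. One has to pay either for non-optimal speeds or for an earlier lead of location $2$.

Three questions are left open.

1. When $F>\Phi$, we identify $F$ only through the control problem (3). Can this problem always be reduced to a finite-dimensional one?
2. Theorem 2 bounds $F-\Phi$ for each network. Is the ratio $F/\Phi$ bounded by a universal constant?
3. Theorem 4-(ii) requires dedicated traffic at every location. Which topologies without this property satisfy $F=\Phi$ for all demands?
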